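\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Finite groups of unbounded exponent\\ with a Frobenius group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Frobenius group $FH$ act on a finite group $G$ so that the kernel $F$ has no
nontrivial fixed points. Khukhro, Makarenko and Shumyatsky bounded the exponent of $G$ in
terms of $|FH|$ and the exponent of $C_G(H)$ when $F$ is cyclic, and asked whether this can
be done for every kernel. It is proved that the answer is negative for every Frobenius group
whose kernel has even order. For each prime $p$ dividing $|H|$ there are finite $p$-groups
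$G$ with $C_G(F)=1$ and with $C_G(H)$ elementary abelian that have unbounded exponent and
satisfy no common law. There are also examples among $2$-groups, and there is a similar
theorem on Lie rings. It follows that for complements of prime order $q$ the exponent is
bounded for all kernels exactly when $q=2$. The examples come from congruence subgroups on
which an element of $H$ acts as a regular unipotent matrix.
\end{abstract}

\section{Introduction}

Let $FH$ be a Frobenius group with kernel $F$ and complement $H$ acting on a finite group
$G$ with $C_G(F)=1$. Then every $FH$-invariant elementary abelian section of $G$ is a free
$H$-module, so one expects the fixed-point subgroup $C_G(H)$ to control the structure of
$G$. Starting from Mazurov's Problem~17.72 in \cite{kour}, this was confirmed for the
order and the rank in \cite{kms} and for the Fitting height in \cite{khu12}, with no
restriction on $F$. For cyclic $F$ the nilpotency class of $G$ is bounded in terms of $|H|$
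and the class of $C_G(H)$ \cite{ms,kms}. Khukhro and Makarenko \cite{km} extended this to
coprime actions in which $F$ has few fixed points. Examples in \cite{kms} show that the
results on the class fail for non-cyclic kernels.

The position of the exponent was less clear. For cyclic $F$ it is bounded in terms of
$|FH|$ and the exponent of $C_G(H)$ by \cite[Theorem~3.4]{kms}. Shumyatsky \cite{shu}
obtained such a bound for coprime actions of $FH\cong A_4$, although this is the very group
for which the bound on the class fails (see also \cite{rs}). This suggested that the
exponent might be bounded for every Frobenius group, and the question was recorded as
Problem~18.67 in \cite{kour}. We answer it in the negative.

\begin{theorem}\label{t-odd}
Let $FH$ be a finite Frobenius group with kernel $F$ of even order and complement $H$, and
let $p$ be any prime dividing $|H|$. Then there are finite $p$-groups $G_m$, $m=1,2,\dots$,
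each admitting $FH$ as a group of automorphisms, such that
\begin{itemize}
\item[\rm(a)] $C_{G_m}(F)=1$;
\item[\rm(b)] $C_{G_m}(H)$ is elementary abelian;
\item[\rm(c)] $G_m$ has exponent at least $m$;
\item[\rm(d)] every nontrivial group law fails in $G_m$ for all sufficiently large $m$.
\end{itemize}
\end{theorem}

Thus no law at all has to pass from $C_G(H)$ to $G$, even if $FH$ is fixed and $C_G(H)$ is
abelian of prime exponent. The smallest case is $FH\cong A_4$ with $p=3$, which shows that
coprimeness cannot be dropped from Shumyatsky's theorem.

Every odd prime occurs as $p$ in Theorem~\ref{t-odd}. The next result covers $p=2$, and
shows that kernels of odd order can also give counterexamples.

\begin{theorem}\label{t-two}
Let $FH$ be a finite Frobenius group with kernel $F$ of order divisible by $3$ and
complement $H$ of order divisible by $4$. Then there are finite $2$-groups $G_m$, each
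admitting $FH$ as a group of automorphisms, that satisfy {\rm(a)}, {\rm(c)} and {\rm(d)}
and in which $C_{G_m}(H)$ is abelian of exponent dividing $4$.
\end{theorem}

Bounds for the exponent in this area are usually obtained from Zelmanov's theorem on Lie
algebras generated by ad-nilpotent elements. The difficulty is to pass from ad-nilpotency of
the fixed points of $H$ to ad-nilpotency of other elements. The following theorem shows
that this step is impossible in general.

\begin{theorem}\label{t-l}
Let $FH$ and $p$ be as in Theorem~\ref{t-odd} and put $e=p$, or let $FH$ be as in
Theorem~\ref{t-two} and put $p=2$, $e=4$. Then $FH$ acts on a finite Lie algebra $L$ over
$\F_p$ in such a way that $C_L(F)=0$, the subalgebra $C_L(H)$ is abelian, and
$(\ad x)^e=0$ on $L$ for all $x\in C_L(H)$, while some element of $L$ is not ad-nilpotent.
\end{theorem}

Combining Theorem~\ref{t-odd} with known results, we find all primes $q$ for which the
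question has a positive answer for complements of order $q$.

\begin{corollary}\label{c-q}
For a prime $q$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] Whenever a Frobenius group $FH$ with kernel $F$ and complement $H$ of order
$q$ acts on a finite group $G$ with $C_G(F)=1$, the exponent of $G$ is bounded in terms of
$|F|$ and the exponent of $C_G(H)$.
\item[\rm(ii)] $q=2$.
\end{itemize}
\end{corollary}

We now describe the origin of the examples, whose verification is elementary. The closest
earlier construction is the one in \cite{kms}, where $A_4$ acts on the simple
$3$-dimensional Lie algebra and the fixed points of $H$ form a line. In characteristic $3$
this line is spanned by a nilpotent element. The corresponding congruence subgroup then has
elements of large order, but none of them commutes with $H$. The same happens for
orthogonal matrices of degree $p$ in any odd characteristic $p$, and for $SL_3$ in
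characteristic $2$. The ingredients are classical: monomial representations, the finite
Fourier transform, and centralizers of regular unipotent matrices. The new point is that
they can be combined into a Frobenius group with fixed-point-free kernel.

Two questions are not settled here. In all our examples $p$ divides $|H|$, so they say
nothing about coprime actions with a non-cyclic kernel. They also say nothing about
Mazurov's question 17.72(b), which concerns cyclic kernels and asks for a bound independent
of $|F|$. They do show that a positive answer to Mazurov's question must use the cyclicity
of $F$, and cannot follow just from the freeness of the invariant abelian sections over $H$.

\section{Reduction to a cyclic complement}

Groups act on the right, and an action is not assumed to be faithful unless this is stated.
We use the following standard properties of a finite Frobenius group $FH$ (see
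\cite[Chapter~10]{gor}).
\begin{itemize}
\item The orders of $F$ and $H$ are coprime, and $F$ is nilpotent by Thompson's theorem.
\item For $1\ne u\in H$ the map $f\mapsto f^{-1}f^u$ is a bijection of $F$.
\item A normal subgroup of $FH$ either contains $F$ or is contained in $F$. If it is a
proper subgroup $N$ of $F$, then $(F/N)H$ is a Frobenius group with complement $H$.
\item The Sylow subgroups of $H$ are cyclic or generalized quaternion.
\end{itemize}

The first lemma allows us to replace $H$ by any of its subgroups.

\begin{lemma}\label{l-ind}
Let $U\leqslant H$, and let $FU$ act on a finite group $S$ with $C_S(F)=1$. Then $FH$ acts
on the direct product $G$ of $|H:U|$ copies of $S$ so that $C_G(F)=1$ and
$C_G(H)\cong C_S(U)$. Every coordinate of an element of $C_G(H)$ is an $F$-conjugate of an
element of $C_S(U)$. The same holds for Lie rings.
\end{lemma}

\begin{proof}
Let $G$ be the set of all functions $\gamma\colon FH\to S$ such that
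\[
\gamma(xb)=\gamma(x)^b\qquad\text{for all } x\in FH,\ b\in FU,
\]
with pointwise operations. Such a function is determined by its values on a left
transversal of $FU$ in $FH$, and these values are arbitrary. Hence $G$ is a direct product
of $|H:U|$ copies of $S$. The rule $\gamma^y(x)=\gamma(yx)$ defines an action of $FH$ on $G$
by automorphisms.

Suppose that $\gamma$ is fixed by $F$. For $x\in FH$ and $f\in F$ we have
$\gamma(x)=\gamma(fx)=\gamma(xf^x)=\gamma(x)^{f^x}$. Since $f^x$ runs over $F$, we obtain
$\gamma(x)\in C_S(F)=1$.

Suppose that $\gamma$ is fixed by $H$, and put $s=\gamma(1)$. Then $s=\gamma(u)=s^u$ for
$u\in U$, and
\begin{equation}\label{e-fix}
\gamma(hf)=s^f\qquad\text{for } h\in H,\ f\in F.
\end{equation}
Conversely, for $s\in C_S(U)$ define $\gamma$ by \eqref{e-fix}. This function is
$H$-invariant. It belongs to $G$, because $\gamma(hff')=\gamma(hf)^{f'}$ for $f'\in F$ and
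$\gamma(hfu)=\gamma(huf^u)=s^{u^{-1}fu}=\gamma(hf)^u$ for $u\in U$. Thus
$\gamma\mapsto\gamma(1)$ is an isomorphism of $C_G(H)$ onto $C_S(U)$, and \eqref{e-fix}
gives the assertion about coordinates. The argument for Lie rings is identical.
\end{proof}

The second lemma will make the actions faithful.

\begin{lemma}\label{l-faith}
If $p$ is a prime not dividing $|F|$, then $FH$ acts faithfully on a finite elementary
abelian $p$-group $W$ with $C_W(F)=1$.
\end{lemma}

\begin{proof}
The regular module $M=\F_p[FH]$ is the direct sum of the submodules $C_M(F)$ and $W=[M,F]$.
Hence $F$ acts faithfully on $W$ and has no nontrivial fixed points there. A nontrivial
normal subgroup of $FH$ meets $F$ nontrivially, so $FH$ is faithful on $W$.
\end{proof}

\section{Lie ring theorem}

In this section we construct two actions on matrix rings. They are used here for Lie rings
and in the next section for groups.

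\paragraph{Kernels of even order.}
Let $FH$ and $p$ be as in Theorem~\ref{t-odd}. Then $p$ is odd. Choose $u\in H$ of order $p$
and put $U=\langle u\rangle$. Being nilpotent of even order, $F$ has a nontrivial
homomorphism $\chi\colon F\to\{\pm1\}\subseteq\F_p^{\times}$. For $i\in\Z/p\Z$ put
$\chi_i(f)=\chi(u^ifu^{-i})$.

The characters $\chi_i$ are pairwise distinct. Otherwise $\chi$ would be invariant under
some $1\ne v\in U$. It would then be trivial on all elements $f^{-1}f^v$, that is, on the
whole of $F$.

The $\F_p[FU]$-module induced from $\chi$ has a basis $e_i$, $i\in\Z/p\Z$, such that
\[
e_if=\chi_i(f)e_i\quad(f\in F),\qquad e_iu=e_{i+1}.
\]
So $FU$ is represented by signed permutation matrices, which are orthogonal. Let $\sigma$ be
the matrix of $u$. For a commutative $\F_p$-algebra $R$ with unity, $FU$ acts on the matrix
ring $M_p(R)$ by conjugation, and this action commutes with the transposition $x\mapsto x^T$.

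\begin{lemma}\label{l-odd}
{\rm(a)} Every matrix in $M_p(R)$ fixed by $F$ is diagonal.

{\rm(b)} The matrices fixed by $U$ form the commutative ring $R[\sigma]$. The map
$\varepsilon\colon\sum_i a_i\sigma^i\mapsto\sum_i a_i$ is a ring homomorphism
$R[\sigma]\to R$, and for $x\in R[\sigma]$ we have
\[
\varepsilon(x^T)=\varepsilon(x),\qquad x^p=\varepsilon(x)^p\cdot 1.
\]
\end{lemma}

\begin{proof}
(a) If $i\ne j$, then some $f\in F$ satisfies $\chi_i(f)\chi_j(f)=-1$. Conjugation by $f$
changes the sign of the $(i,j)$ entry, and $2$ is invertible in $R$.

(b) A matrix commutes with $\sigma$ exactly when it is a circulant, that is, has the form
$\sum_{i=0}^{p-1}a_i\sigma^i$. The ring of circulants is the group ring $RU$, and
$\varepsilon$ is its augmentation. The first equality holds because $\sigma^T=\sigma^{-1}$.
Since the ring is commutative of characteristic $p$ and $\sigma^p=1$, we have
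$x^p=\sum_i a_i^p=(\sum_i a_i)^p$.
\end{proof}

\paragraph{Kernels of order divisible by 3.}
Let $FH$ be as in Theorem~\ref{t-two}. Choose $u\in H$ of order $4$ and put
$U=\langle u\rangle$. Since $F$ is nilpotent, $F/[F,F]F^3$ is a nonzero $\F_3U$-module. The
involution $u^2$ has no nontrivial fixed points on it, and therefore acts as $-1$. So this
module is a vector space over the field $\F_3[u]/(u^2+1)$ of order $9$. Hence $F$ has a
$U$-invariant quotient
\[
A=\langle a\rangle\times\langle b\rangle\cong C_3\times C_3,\qquad a^u=b,\quad b^u=a^{-1}.
\]

Let $\omega\in\F_4$ have order $3$. Define matrices $X,Y,\Phi\in GL_3(\F_4)$ by their action
on the standard column basis $e_i$, $i\in\Z/3\Z$:
\[
Xe_i=\omega^ie_i,\qquad Ye_i=e_{i+1},\qquad \Phi e_i=\sum_j\omega^{ij}e_j .
\]
A direct calculation gives $X^3=Y^3=1$, $XY=\omega YX$, $\Phi X=Y^{-1}\Phi$,
$\Phi Y=X\Phi$ and $\Phi^2e_i=3e_{-i}=e_{-i}$. Thus
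\[
\Phi^{-1}X\Phi=Y,\qquad \Phi^{-1}Y\Phi=X^{-1},\qquad \Phi^2\ne1,\qquad \Phi^4=1 .
\]
Therefore $a\mapsto X$, $b\mapsto Y$, $u\mapsto\Phi$ defines a homomorphism
$AU\to PGL_3(\F_4)$. Through it $FU$ acts by conjugation on $M_3(R)$, for every commutative
$\F_4$-algebra $R$ with unity. Put $N=\Phi-1$.

\begin{lemma}\label{l-two}
{\rm(a)} Every matrix in $M_3(R)$ fixed by $F$ is scalar.

{\rm(b)} The matrices fixed by $U$ form a commutative ring, and have the form
$x=\alpha+\beta N+\gamma N^2$ with $\alpha,\beta,\gamma\in R$. For such $x$ we have
\[
\operatorname{tr}x=\alpha,\qquad \det x=\alpha^3,\qquad x^4=\alpha^4\cdot1 .
\]
\end{lemma}

\begin{proof}
(a) The differences of the diagonal entries of $X$ are invertible, so a matrix commuting
with $X$ is diagonal. If it also commutes with $Y$, then it is scalar.

(b) In characteristic $2$ we have $N^4=\Phi^4-1=0$ and $N^2=\Phi^2-1\ne0$. Hence $N$ is
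conjugate over $\F_4$ to a single nilpotent Jordan block of size $3$. The centralizer of
such a block in $M_3(R)$ consists of the polynomials in it. In a Jordan basis $x$ is
triangular with diagonal $\alpha,\alpha,\alpha$, which gives the trace and the determinant.
Finally, $x^4=\alpha^4+\beta^4N^4+\gamma^4N^8=\alpha^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-l}]
By Lemma~\ref{l-ind} it is sufficient to find a Lie algebra with the required properties for
the action of $FU$. Note that for a matrix $x$ in characteristic $p$ and a power $e$ of $p$
we have $(\ad x)^e=\ad(x^e)$.

In the first case let $L$ be the Lie algebra of skew-symmetric matrices in $M_p(\F_p)$. A
diagonal skew-symmetric matrix is zero, so $C_L(F)=0$ by Lemma~\ref{l-odd}(a). By
Lemma~\ref{l-odd}(b) the subalgebra $C_L(U)$ is abelian. For $x\in C_L(U)$ we have
$\varepsilon(x)=\varepsilon(x^T)=-\varepsilon(x)$, so $\varepsilon(x)=0$ and $x^p=0$. On the
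other hand, in terms of matrix units put $z=E_{01}-E_{10}$ and $y=E_{02}-E_{20}$. Then
$[z,[z,y]]=-y$, so $z$ is not ad-nilpotent.

In the second case let $L$ be the Lie algebra of matrices of trace $0$ in $M_3(\F_4)$. It
contains no nonzero scalars, so $C_L(F)=0$ by Lemma~\ref{l-two}(a). By Lemma~\ref{l-two}(b)
the subalgebra $C_L(U)$ is abelian, and its elements have $\alpha=0$, so that $x^4=0$. The
matrix $X$ lies in $L$ and is not ad-nilpotent, since $[X,E_{01}]=(1-\omega)E_{01}$.
\end{proof}

\section{Proofs of the theorems on groups}

For a finite field $k$ put $R_m=k[t]/(t^m)$. This is a local ring with maximal ideal $(t)$.
The invertible matrices over $R_m$ that are congruent to $1$ modulo $t$ form a finite
$p$-group, where $p$ is the characteristic of $k$. We shall use the following well-known
fact.

\begin{lemma}\label{l-free}
The group of matrices in $SL_2(k[t])$ congruent to $1$ modulo $t$ contains a non-abelian
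free subgroup.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the groups of upper and lower unitriangular matrices with off-diagonal
entry in $tk[t]$. They act on row vectors $(v_1,v_2)\in k[t]^2$, where we put
$\deg 0=-\infty$. A nontrivial element of $P$ replaces $v_2$ by $v_2+gv_1$ with
$\deg g\geqslant1$. So it maps the set of vectors with $\deg v_1>\deg v_2$ into the set of
vectors with $\deg v_2>\deg v_1$. Similarly, a nontrivial element of $Q$ maps the second set
into the first. By the ping-pong lemma $\langle P,Q\rangle$ is the free product of the
infinite groups $P$ and $Q$, and such a free product contains a non-abelian free subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-odd}]
Let $k=\F_p$, and keep the notation of Lemma~\ref{l-odd}. Put
\[
S_m=\{\,g\in M_p(R_m)\mid gg^T=1,\ \ g\equiv1\ (\mathrm{mod}\ t)\,\}.
\]
This is a finite $p$-group. It is invariant under $FU$, because $FU$ acts by conjugation by
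orthogonal matrices. We check properties (a)--(d) for $S_m$, with $U$ in place of $H$. Note
that
\begin{equation}\label{e-sq}
\lambda\in R_m,\quad \lambda^2=1,\quad \lambda\equiv1\ (\mathrm{mod}\ t)
\qquad\Longrightarrow\qquad\lambda=1,
\end{equation}
since $(\lambda-1)(\lambda+1)=0$ and $\lambda+1$ is invertible.

(a) An element of $C_{S_m}(F)$ is diagonal by Lemma~\ref{l-odd}(a). It is also orthogonal,
so all its diagonal entries are equal to $1$ by \eqref{e-sq}.

(b) The group $C_{S_m}(U)$ is abelian by Lemma~\ref{l-odd}(b). For $g\in C_{S_m}(U)$ we have
$\varepsilon(g)^2=\varepsilon(gg^T)=1$ and $\varepsilon(g)\equiv1$ modulo $t$. Hence
$\varepsilon(g)=1$ by \eqref{e-sq}, and $g^p=\varepsilon(g)^p=1$.

(c) The group $S_m$ contains the block diagonal matrix with blocks
\[
g=\frac1{1+t^2}\begin{pmatrix}1-t^2&2t\\-2t&1-t^2\end{pmatrix}
\]
and the identity matrix of size $p-2$. Here $g-1=tB$, where
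\[
B=\frac{2}{1+t^2}\begin{pmatrix}-t&1\\-1&-t\end{pmatrix}
\]
is invertible over $R_m$. Therefore $g^{p^j}-1=(g-1)^{p^j}=t^{p^j}B^{p^j}$ vanishes only if
$p^j\geqslant m$.

(d) The group $SL_2(\F_p[t])$ acts by conjugation on the $2\times2$ matrices of trace $0$ and
preserves the determinant. This is a non-degenerate ternary quadratic form defined over
$\F_p$. Over $\F_p$ a suitable scalar multiple of such a form is equivalent to the sum of
three squares. We thus obtain a homomorphism from $SL_2(\F_p[t])$ to the group of orthogonal
$3\times3$ matrices over $\F_p[t]$, compatible with reduction modulo $t$. Its kernel is
$\{\pm1\}$, so it is injective on the congruence subgroup in Lemma~\ref{l-free}.

Since $p\geqslant3$, it follows that the group of orthogonal matrices in $M_p(\F_p[t])$
congruent to $1$ modulo $t$ contains a non-abelian free subgroup. A nontrivial group word
takes a nontrivial value in this subgroup. This value remains nontrivial modulo $t^m$ for all
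large $m$, so the word is not a law in $S_m$.

Now apply Lemma~\ref{l-ind} to $S_m$, and let $G_m$ be the direct product of the resulting
group and the group $W$ from Lemma~\ref{l-faith}. Then $FH$ acts faithfully on the $p$-group
$G_m$, and
\[
C_{G_m}(F)=1,\qquad C_{G_m}(H)\cong C_{S_m}(U)\times C_W(H).
\]
This gives (a) and (b). Properties (c) and (d) hold because $G_m$ contains a copy of $S_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-two}]
Let $k=\F_4$, and keep the notation of Lemma~\ref{l-two}. The finite $2$-group
\[
S_m=\{\,g\in SL_3(R_m)\mid g\equiv1\ (\mathrm{mod}\ t)\,\}
\]
is invariant under $FU$. If $\lambda\in R_m$ satisfies $\lambda^3=1$ and $\lambda\equiv1$
modulo $t$, then $\lambda=1$, because $\lambda^2+\lambda+1$ is invertible. By
Lemma~\ref{l-two}(a) this gives $C_{S_m}(F)=1$.

By Lemma~\ref{l-two}(b) the group $C_{S_m}(U)$ is abelian. For an element
$g=\alpha+\beta N+\gamma N^2$ of it we have $\alpha^3=\det g=1$ and
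$\alpha=\operatorname{tr}g\equiv1$ modulo $t$. Hence $\alpha=1$ and $g^4=1$.

The matrix $\operatorname{diag}(1+t,(1+t)^{-1},1)$ has order at least $m$, since
$(1+t)^{2^j}=1+t^{2^j}$. Property (d) for $S_m$ follows from Lemma~\ref{l-free} and the
embedding of $SL_2$ in $SL_3$. The groups $G_m$ are now obtained from Lemmas~\ref{l-ind}
and~\ref{l-faith} exactly as above.
\end{proof}

\section{Complements of order 2}

The positive half of Corollary~\ref{c-q} is a consequence of three published results.

\begin{theorem}[\cite{kms}]\label{t-kms}
Let a Frobenius group $FH$ be a group of automorphisms of a finite group $G$ with $C_G(F)=1$.
\begin{itemize}
\item[\rm(a)] For every prime $p$ the group $G$ has an $FH$-invariant Sylow $p$-subgroup, and
every $FH$-invariant elementary abelian $p$-subgroup is a free $\F_pH$-module.
\item[\rm(b)] If $F$ is cyclic, then the exponent of $G$ is bounded in terms of $|FH|$ and the
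exponent of $C_G(H)$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{ks}]\label{t-ks}
Let an elementary abelian group $A$ of order $\ell^2$, where $\ell$ is a prime, act on a
finite $\ell'$-group $G$. If the exponent of $C_G(a)$ divides $n$ for all $1\ne a\in A$, then
the exponent of $G$ is bounded in terms of $\ell$ and $n$.
\end{theorem}

\begin{proposition}\label{p-two}
Let $FH$ be a Frobenius group with abelian kernel $F$ all of whose subgroups are
$H$-invariant. If $FH$ acts on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has
exponent dividing $e$, then the exponent of $G$ is bounded in terms of $e$ and $|FH|$.
\end{proposition}

\begin{proof}
We use induction on $|F|$ and assume that $G\ne1$. The kernel of the action does not contain
$F$, so it is a proper subgroup of $F$. Factoring it out, we can assume that the action is
faithful.

By Theorem~\ref{t-kms}(a), for every prime $p$ dividing $|G|$ there is an $FH$-invariant
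Sylow $p$-subgroup $P$. The subgroup $\Omega_1(Z(P))$ is a nonzero free $\F_pH$-module, so it
contains nontrivial fixed points of $H$. Hence $p$ divides $e$. Therefore it is sufficient to
bound the exponent of each such $P$, and we can assume that $G$ is a $p$-group.

Write $F=F_p\times F_{p'}$, where $F_p$ is the Sylow $p$-subgroup. If $C_G(F_{p'})$ were
nontrivial, it would contain a nontrivial fixed point of $F_p$. Hence $C_G(F_{p'})=1$, and in
particular $F_{p'}\ne1$. If $F_p\ne1$, we apply the induction hypothesis to $F_{p'}H$. So we
can assume that $p$ does not divide $|F|$.

If $F$ is cyclic, the result follows from Theorem~\ref{t-kms}(b). Otherwise $F$ contains an
elementary abelian subgroup $A$ of order $\ell^2$ for a prime $\ell\ne p$. For $1\ne a\in A$
the subgroup $\langle a\rangle$ is normal in $FH$. Thus the Frobenius group
$(F/\langle a\rangle)H$ acts on $C_G(a)$, and its kernel has no nontrivial fixed points there.
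By induction the exponents of all the subgroups $C_G(a)$ are bounded. It remains to apply
Theorem~\ref{t-ks}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-q}]
If $|H|=2$, then $F$ is abelian and $H$ inverts every element of $F$. So (i) holds by
Proposition~\ref{p-two}.

If $q$ is odd, choose $d$ such that $q$ divides $2^d-1$. Let $F$ be the additive group of the
field $\F_{2^d}$, and let $H$ be the subgroup of order $q$ in its multiplicative group. Then
$FH$ is a Frobenius group with kernel of even order, and (i) fails by Theorem~\ref{t-odd}.
\end{proof}

\end{document}
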